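# A Short Proof of the MRU Bound for Queue Layouts of Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alam, Bekos, Gronemann, Kaufmann, and Pupyrev proved that a *most recently used* (MRU) linear extension of a poset of width $w$ contains no rainbow of more than $(w-1)^2+1$ cover edges. This bounds the queue number of the poset by $(w-1)^2+1$. Their proof takes nine lemmas and a case analysis of forbidden configurations. We prove the same theorem, for every MRU extension, by applying one elementary property of the MRU rule twice and counting. Their bound of $w^2-w$ for lazy linear extensions follows in a few more lines.

## 1 Introduction

Place the vertices of a graph on a line. Two edges *nest* if both endpoints of one lie strictly between the endpoints of the other. A *queue layout* is such a placement together with a partition of the edges into *queues*, which are sets without nesting pairs. The *queue number* is the least number of queues in any layout. Once the order is fixed, the number of queues needed equals the size of a largest *rainbow*, a set of pairwise nesting edges [6]. Among the central results in the area is that planar graphs have bounded queue number [3].

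For a poset, one lays out the cover graph and admits only linear extensions as vertex orders. Heath and Pemmaraju [5] showed that $w^2$ queues suffice for posets of width $w$, and conjectured that $w$ do. Knauer, Micek, and Ueckerdt [7] proved the conjecture for $w=2$ using *lazy* linear extensions, and Alam et al. [1] refuted it for every $w\ge 3$. Simpler and stronger lower bounds followed: $w^2/8$ by Felsner, Ueckerdt, and Wille [4], and $2w-2$, even for two-dimensional posets, by Pupyrev [8].

This paper concerns the upper bound. The main theorem of [1] states that rainbows in an MRU extension have size at most $(w-1)^2+1$. We know of no better general bound on the queue number, and of no other proof of this one. The proof in [1] uses nine lemmas. One of them is an induction on the number of chains absent from an interval, and five exclude particular combinations of edges entering two or three chains. (All comparisons and statement numbers refer to the arXiv version of [1].)

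**Our Contribution.** We give a short, self-contained proof of this theorem.

*(i)* We express the MRU rule as a property of an arbitrary interval of the extension (Lemma 1 in Section 3). This is the only place where the rule is used.

*(ii)* We single out one edge of the rainbow and use it to show that each chain receives at most $w-2$ rainbow edges, up to a total excess of two. This gives the bound $w(w-2)+2=(w-1)^2+1$ (Theorem 1 in Section 4). The choice of this edge replaces Lemmas 5–9 of [1] and the final case analysis there.

*(iii)* As a by-product, we recover the bound $w^2-w$ of [1] for lazy linear extensions (Theorem 2 in Section 5).

Several ingredients come from earlier work. Classifying edges by the chains of their endpoints is due to Heath and Pemmaraju [5], and grouping them by the chain they enter is due to Alam et al. Our Lemma 1 extends Lemma 1 of [1] and is proved in the spirit of their Lemma 3. Our Lemma 2 reworks their Lemma 2, and our Lemma 3 does the job of their Lemma 4 without induction. No statement of [1] is assumed in our proofs.

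## 2 Preliminaries

Let $\langle P,<\rangle$ be a finite poset. Its *cover graph* has an edge $(u,v)$ whenever $u<v$ and no $x$ satisfies $u<x<v$. Its *width* $w$ is the largest number of pairwise incomparable elements. By Dilworth's theorem [2], $P$ can be partitioned into $w$ chains. We fix any such partition, use the word *chain* only for its parts, and write $\mathcal C(x)$ for the chain containing $x$.

A *linear extension* $L$ is a total order $\prec$ on $P$ in which $x<y$ implies $x\prec y$. On each chain, the orders $<$ and $\prec$ agree. An *interval* is a set of elements that are consecutive in $L$. A chain *meets* an interval if they share an element, and *avoids* it otherwise.

Throughout, $T=\{e_1,\dots,e_m\}$ is a nonempty rainbow of cover edges $e_i=(u_i,v_i)$ in $L$, numbered from the inside out:
$$u_m\prec\dots\prec u_1\prec v_1\prec\dots\prec v_m .$$
Let $I_i=\{x: u_i\preceq x\preceq v_i\}$ be the interval spanned by $e_i$, and let $I_0=\emptyset$. Thus $I_0\subset I_1\subset\dots\subset I_m$.

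The edge $e_i$ goes *from* $\mathcal C(u_i)$ *to* $\mathcal C(v_i)$; we also say that it *enters* $\mathcal C(v_i)$. A chain $\mathcal R$ *lacks* a chain $\mathcal B$ if no edge of $T$ goes from $\mathcal B$ to $\mathcal R$. Here $\mathcal B=\mathcal R$ is allowed. Let $\mu(\mathcal R)$ be the number of chains that $\mathcal R$ lacks.

**Proposition 1.** *Let $e_i$ enter $\mathcal R$.*

*(a) No edge $e_h$ with $h>i$ goes from $\mathcal C(u_i)$ to $\mathcal R$, or from $\mathcal R$ to $\mathcal R$.*

*(b) If $u_i\prec g<v_i$, then no edge $e_h$ with $h\ge i$ goes from $\mathcal C(g)$ to $\mathcal R$.*

*Proof.* Suppose that $e_h$, with $h$ in the stated range, enters $\mathcal R$. Then $v_i\le v_h$, strictly if $h>i$. Take $x=u_i$ or $x=v_i$ for (a), and $x=g$ for (b). In each case $u_h\prec x<v_h$. If $u_h$ were in $\mathcal C(x)$, we would have $u_h<x<v_h$, which is impossible for a cover edge. ∎

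By (a), the edges of $T$ entering $\mathcal R$ come from distinct chains, so there are $w-\mu(\mathcal R)$ of them. Hence
$$|T|=w^2-\sum_{\mathcal R}\mu(\mathcal R).\tag{1}$$

## 3 Lazy and MRU Extensions

Build $L$ from left to right. An unplaced element is *available* if all elements below it have been placed, and each step places an available element. Placing an element *uses* its chain.

- The extension is *lazy* if each step stays in the chain of the previous element whenever that chain has an available element.
- The extension is *MRU* if each step takes, among the chains with an available element, the one used most recently. If none of these chains has been used, the choice is free.

Every poset has an MRU extension, and every MRU extension is lazy.

Call an element *new* for a nonempty interval $I$ if it comes after $I$ in $L$ and its chain avoids $I$.

**Lemma 1.** *Let $I$ be a nonempty interval of an MRU extension, or a one-element interval of a lazy linear extension. If $z$ is new for $I$ and $z\preceq v$, then $g\le v$ for some element $g$ that is new for $I$.*

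*Proof.* We may assume that $z$ is the first new element in $L$. Let $g$ be the first element in $L$ with $z\preceq g$ and $g\le v$; it exists because $v$ qualifies. By this choice, every element below $g$ precedes $z$. So $g$ was available when $z$ was placed.

Suppose that $\mathcal C(g)$ meets $I$. As $z$ is the first new element, $\mathcal C(z)$ is not used from the start of $I$ until $z$, so the MRU rule would have preferred $g$ to $z$. If $I$ has one element, then all elements from $I$ up to, but excluding, $z$ lie in $\mathcal C(g)$, so the lazy rule would also have preferred $g$. Hence $\mathcal C(g)$ avoids $I$, and $g$ is new. ∎

## 4 Rainbows in MRU Extensions

By Eq. (1), we have to show that $\sum_{\mathcal R}\mu(\mathcal R)\ge 2w-2$. The next lemma finds a lacking chain that meets the span of an edge, and the one after it finds a lacking chain that avoids such a span.

**Lemma 2.** *Let $L$ be lazy, let $e_j$ be the innermost edge of $T$ entering $\mathcal R$, and suppose that $j>1$. Then $\mathcal R$ lacks a chain that meets $I_j$. If $\mathcal R$ meets $I_{j-1}$, then $\mu(\mathcal R)\ge2$.*

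*Proof.* We make two observations.

1. If $u_j\notin\mathcal R$, then $\mathcal R$ lacks itself by Proposition 1(a). Note that $\mathcal R$ meets $I_j$ in $v_j$.
2. If some $t\in\mathcal R$ satisfies $u_j\preceq t\preceq v_{j-1}$, then $\mathcal R$ lacks a chain other than $\mathcal R$ that meets $I_j$. Indeed, $v_{j-1}\notin\mathcal R$, so $v_{j-1}$ is new for $\{t\}$. Lemma 1 gives an element $g\notin\mathcal R$ with $t\prec g<v_j$. Then $g\in I_j$, and $\mathcal R$ lacks $\mathcal C(g)$ by Proposition 1(b).

At least one observation applies, since we can take $t=u_j$ when $u_j\in\mathcal R$. If $\mathcal R$ has an element $t$ in $I_{j-1}$, then both apply, since $u_j\in\mathcal R$ would give $u_j<t<v_j$. ∎

**Lemma 3.** *Let $L$ be MRU, and suppose that $\mathcal C(v_k)$ avoids $I_{k-1}$. If an edge $e_j$ with $j<k$ enters $\mathcal R$, then $\mathcal R$ lacks a chain that avoids $I_{k-1}$.*

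*Proof.* The edges $e_1,\dots,e_{k-1}$ start in $I_{k-1}$, so none of them comes from a chain avoiding $I_{k-1}$. If no other edge of $T$ enters $\mathcal R$, then $\mathcal R$ lacks $\mathcal C(v_k)$.

Otherwise, let $i\ge k$ be the smallest index with $v_i\in\mathcal R$. Since $v_k$ is new for $I_{k-1}$ and $v_k\preceq v_i$, Lemma 1 gives an element $g\le v_i$ that is new for $I_{k-1}$. The chain $\mathcal R$ meets $I_{k-1}$ in $v_j$, so $g\ne v_i$. Thus $u_i\prec g<v_i$.

Now no edge $e_h$ goes from $\mathcal C(g)$ to $\mathcal R$. For $h<k$ this holds because $\mathcal C(g)$ avoids $I_{k-1}$, for $k\le h<i$ by the choice of $i$, and for $h\ge i$ by Proposition 1(b). ∎

We can now prove the main theorem.

**Theorem 1 (Alam et al. [1]).** *In every MRU extension of a poset of width $w$, every rainbow of cover edges has size at most $(w-1)^2+1$. In particular, the poset has queue number at most $(w-1)^2+1$.*

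*Proof.* Let $k$ be the largest index such that $\mathcal C(v_k)$ avoids $I_{k-1}$. It exists because $I_0=\emptyset$. We claim that every chain $\mathcal R$ satisfies
$$\mu(\mathcal R)\ \ge\ 2-[v_1\in\mathcal R]-[v_k\in\mathcal R],\tag{2}$$
where a bracket is $1$ if its condition holds and $0$ otherwise.

If no edge of $T$ enters $\mathcal R$, then $\mathcal R\neq\mathcal C(v_1)$, and so $\mu(\mathcal R)=w\ge2$. Otherwise, let $e_j$ be the innermost edge of $T$ entering $\mathcal R$.

- Suppose that $j>k$. Then $\mathcal R$ meets $I_{j-1}$ by the choice of $k$, and Lemma 2 gives $\mu(\mathcal R)\ge2$.
- Suppose that $j\le k$. Unless $j=1$, Lemma 2 gives a lacking chain that meets $I_j$. Unless $j=k$, Lemma 3 gives a lacking chain that avoids $I_{k-1}\supseteq I_j$. When both lemmas apply, these two chains are different.

This proves (2). Summing over the $w$ chains gives $\sum_{\mathcal R}\mu(\mathcal R)\ge2w-2$. By Eq. (1), $|T|\le w^2-2w+2=(w-1)^2+1$. ∎

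For every $w\ge2$, some MRU extension attains this bound [1, Theorem 7].

## 5 Rainbows in Lazy Linear Extensions

Lemma 2 needs only laziness, and it nearly gives the other upper bound of [1]. The remaining step follows their argument.

**Theorem 2 (Alam et al. [1]).** *In every lazy linear extension of a poset of width $w\ge2$, every rainbow of cover edges has size at most $w^2-w$.*

*Proof.* Let $\mathcal R=\mathcal C(v_1)$. Every other chain lacks at least one chain, either by Lemma 2 or because no edge of $T$ enters it. By Eq. (1), it suffices to show that $\mu(\mathcal R)\ge1$, or that $\mu(\mathcal B)\ge2$ for some $\mathcal B\ne\mathcal R$.

Assume that $\mu(\mathcal R)=0$. Then $u_1\in\mathcal R$ by Proposition 1(a). As $w\ge2$, there is a smallest $i>1$ with $v_i\in\mathcal R$. If $i>2$, then $v_2$ is new for $\{v_1\}$, and Lemma 1 gives an element $g\notin\mathcal R$ with $v_1\prec g<v_i$. By Proposition 1(b), $\mathcal R$ then lacks $\mathcal C(g)$, a contradiction.

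So $i=2$, and $\mathcal B=\mathcal C(u_2)$ differs from $\mathcal R$ by Proposition 1(a). The chain $\mathcal B$ meets $I_2$, and neither $e_1$ nor $e_2$ enters it. Hence $\mu(\mathcal B)\ge2$, either by Lemma 2 or because no edge of $T$ enters $\mathcal B$. ∎

## 6 Conclusions

We derived the MRU bound from Lemma 1, applied to a single element and to the span of one rainbow edge. The proof also shows where the additive term in $w(w-2)+2$ comes from. Only the chain entered by the innermost edge $e_1$ and the chain entered by the selected edge $e_k$ can receive more than $w-2$ edges of the rainbow.

Since Theorem 1 is tight, a better bound on the queue number requires a more careful choice of linear extension. To our knowledge, two questions from [1, 4] remain open. One is to close the gap between $w^2/8$ and $(w-1)^2+1$. The other is to decide whether the largest queue number of a poset of width three is four or five.

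## References

1. Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.: Lazy queue layouts of posets. arXiv:2008.10336 (2020). Also in: Graph Drawing and Network Visualization (GD 2020), LNCS 12590, pp. 55–68, and Algorithmica 85(5), 1176–1201 (2023)
2. Dilworth, R.P.: A decomposition theorem for partially ordered sets. Ann. of Math. 51(1), 161–166 (1950)
3. Dujmović, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.: Planar graphs have bounded queue-number. J. ACM 67(4), 22:1–22:38 (2020)
4. Felsner, S., Ueckerdt, T., Wille, K.: On the queue-number of partial orders. In: Graph Drawing and Network Visualization (GD 2021), pp. 231–241. arXiv:2108.09994
5. Heath, L.S., Pemmaraju, S.V.: Stack and queue layouts of posets. SIAM J. Discrete Math. 10(4), 599–625 (1997)
6. Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues. SIAM J. Comput. 21(5), 927–958 (1992)
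7. Knauer, K., Micek, P., Ueckerdt, T.: The queue-number of posets of bounded width or height. In: Graph Drawing and Network Visualization (GD 2018), pp. 200–212. arXiv:1806.04489
8. Pupyrev, S.: Queue layouts of two-dimensional posets. arXiv:2208.12802 (2022)
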